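# A short proof of Li's amenability theorem for semigroup C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xin Li proved that a cancellative monoid $P$ with independent constructible right ideals is left amenable if and only if $C_s^*(P)\to C_r^*(P)$ is an isomorphism and $C_s^*(P)$ has a character. We give a short, self-contained proof of his full theorem. The hard implication reduces to one estimate for diagonal matrix entries, followed by one limit. Only the Hahn–Banach theorem and basic facts about C\*-algebras are assumed.

## 1. The theorem, earlier proofs, and what is new

### The theorem

Let $P$ be a left cancellative monoid with identity $e$. No countability is assumed. The isometries $V_p\varepsilon_t=\varepsilon_{pt}$ on $\ell^2(P)$ generate $C_r^*(P)$. For $X\subseteq P$, let $E_X$ be the projection onto $\ell^2(X)$, and put $p^{-1}X=\{t\in P:pt\in X\}$.

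The family $\mathcal J$ of *constructible right ideals* is the smallest family that contains $\emptyset$ and $P$ and is closed under finite intersections, $X\mapsto pX$ and $X\mapsto p^{-1}X$. It is *independent* if $X=X_1\cup\dots\cup X_n$, with all these sets in $\mathcal J$, implies $X=X_j$ for some $j$.

Suppose that $P$ is a submonoid of a group $G$. Then $C_s^*(P)$ is the universal C\*-algebra generated by isometries $v_p$ $(p\in P)$ and projections $e_X$ $(X\in\mathcal J)$ such that $v_{pq}=v_pv_q$, $e_\emptyset=0$, and

$$
v_{p_1}^*v_{q_1}\cdots v_{p_m}^*v_{q_m}=e_{q_m^{-1}p_m\cdots q_1^{-1}p_1P}
\quad\text{whenever } p_1^{-1}q_1\cdots p_m^{-1}q_m=e. \tag{R}
$$

For arbitrary $p_j,q_j\in P$, put $g=p_1^{-1}q_1\cdots p_m^{-1}q_m$. The operator $V_{p_1}^*V_{q_1}\cdots V_{p_m}^*V_{q_m}$ sends $\varepsilon_t$ to $\varepsilon_{gt}$ if $t\in q_m^{-1}p_m\cdots q_1^{-1}p_1P$, and to $0$ otherwise. So there is a representation $\lambda$ of $C_s^*(P)$ with $\lambda(v_p)=V_p$ and $\lambda(e_X)=E_X$.

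Consider the following conditions.

1. $P$ is left amenable: there is a state $\mu$ on $\ell^\infty(P)$ with $\mu(f(p\,\cdot))=\mu(f)$ for all $f$ and $p$.
2. There is a net of probability vectors $\nu_i\in\ell^1(P)$ with $\|\nu_i-\nu_i(p\,\cdot)\|_1\to0$ for all $p$.
3. For every finite $C\subseteq P$ and $\epsilon>0$ there is a nonempty finite $F\subseteq P$ with $|pF\triangle F|<\epsilon|F|$ for all $p\in C$.
4. There is a net of unit vectors $\xi_i\in\ell^2(P)$ with $\|V_p\xi_i-\xi_i\|\to0$ for all $p$.
5. There is a net of finitely supported unit vectors $\xi_i\in\ell^2(P)$ with $\langle V_{p_1}^*V_{q_1}\cdots V_{p_m}^*V_{q_m}\xi_i,\xi_i\rangle\to1$ for all $m$ and all $p_j,q_j$.
6. $P$ embeds in a group, $\lambda:C_s^*(P)\to C_r^*(P)$ is an isomorphism, and $C_s^*(P)$ has a nonzero character.
7. $C_r^*(P)$ has a nonzero character.

**Theorem** (Li [Li1, §4.1]). *Let $P$ be a left cancellative monoid.*

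**(a)** *Conditions (1)–(5) and (7) are equivalent, and (6) implies them.*

**(b)** *If $P$ is cancellative and satisfies these equivalent conditions, then $P$ embeds in a group. If moreover $\mathcal J$ is independent, then (6) holds for every such embedding.*

### Earlier proofs

Part (a) follows classical lines. The difficulty is the injectivity of $\lambda$ in (b). I know of the following routes to it.

* **Positive functionals.** Li [Li1], adapting Nica [Ni], first proves that $\lambda$ is faithful on the diagonal subalgebra and builds a conditional expectation. He then proves an inequality for positive functionals of finite support, and uses a comultiplication to show that these functionals are weak\* dense.
* **Inverse semigroups.** Norling [No] identifies both algebras with C\*-algebras of the left inverse hull of $P$. He then uses Milan's work on weak containment [Mi] and the theory of Fell bundles. He also obtains nuclearity.
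* **Groupoids and partial crossed products.** Li's later treatment [Li2, Theorems 5.6.42 and 5.6.44] uses these models and their amenability theory. Laca and Sehnem [LS, §4] develop the partial crossed product route without inverse semigroups. They also remove the independence hypothesis by adding relations to $C_s^*(P)$.
* **Gradings.** The shortest route through general theory seems to be this. Construct $G=PP^{-1}$ by Ore's theorem and show that $G$ is amenable [Pa, (1.27)]. Show that $C_s^*(P)$ is topologically $G$-graded and that $\lambda$ is faithful on the unit fibre. Then apply Exel's theorem on Fell bundles over amenable groups [Ex, §4], or a coaction argument as in [LR].

### What is new

The contribution is the proof, not the statement. We pass directly from the vectors in (5) to the injectivity of $\lambda$. The proof constructs no conditional expectation and no model of either algebra. It does not show that any group is amenable, and it uses no theorem about amenable groups. Ore's theorem is not needed either, because the invariant mean itself gives an embedding in a group.

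The strategy is the familiar one for groups: combine Fell absorption with almost invariant vectors [BO, Theorem 2.6.8]. Katsoulis [Ka, §§3–4] proved a general absorption principle for submonoids of groups, using coactions and Fell bundles. We need only the inclusion of kernels $\ker\lambda\subseteq\ker(v\otimes V)$, and we observe that it follows at once from the elementary Lemma 2.

Sections 2–4 contain the whole proof. Section 5 shows that the same estimate also gives Li's auxiliary theorem on states and the nuclearity of $C_s^*(P)$.

## 2. The hard implication

In this section $P$ is a submonoid of a group $G$, and $A=C_s^*(P)$.

A *word* is a finite product of symbols $v_p$ and $v_p^*$. Its *degree* is the corresponding product of elements $p$ and $p^{-1}$ in $G$. It is *neutral* if its degree is $e$.

The idempotent isometry $v_e$ equals $1$, so every word can be put in the alternating form of (R). Hence every neutral word equals some $e_X$. If $w$ has degree $g$, then $\lambda(w)\varepsilon_t$ is $\varepsilon_{gt}$ or $0$. Hence

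$$
\langle\lambda(w)\varepsilon_t,\varepsilon_t\rangle=0
\quad\text{for every non-neutral word } w \text{ and every } t\in P. \tag{2.1}
$$

The first lemma only unpacks the definition of $A$.

**Lemma 1.** *We have $e_P=1$ and $e_Xe_Y=e_{X\cap Y}$. The words span a dense subspace of $A$. In particular, $\lambda(A)=C_r^*(P)$.*

*Proof.* Let $N\subseteq A$ consist of $0$ and the neutral words. Each element of $N$ equals some $e_Z$, and its image $E_Z$ under $\lambda$ determines $Z$. In particular $1=e_P$.

If $e_X,e_Y\in N$, then $e_Xe_Y$, $v_pe_Xv_p^*$ and $v_p^*e_Xv_p$ lie in $N$. Applying $\lambda$ identifies them as $e_{X\cap Y}$, $e_{pX}$ and $e_{p^{-1}X}$. By the minimality of $\mathcal J$, every $e_X$ lies in $N$, and the assertions follow. ∎

**Lemma 2.** *Let $\mathcal J$ be independent. Let $x=d+r$, where $d$ is a linear combination of neutral words and $r$ is a linear combination of non-neutral words. Then $\|d\|\le\|\lambda(x)\|$.*

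*Proof.* Write $d=\sum_{j=1}^nc_je_{X_j}$. We diagonalize $d$ in the usual way (compare [LR, Lemma 1.4]). For $S\subseteq\{1,\dots,n\}$ put

$$
X_S=P\cap\bigcap_{j\in S}X_j,\qquad
Q_S=e_{X_S}\prod_{j\notin S}(1-e_{X_j}),\qquad
c_S=\sum_{j\in S}c_j .
$$

The $Q_S$ are mutually orthogonal projections with sum $1$, and $d=\sum_Sc_SQ_S$. So $\|d\|=|c_S|$ for some $S$ with $Q_S\ne0$.

Since $Q_S\neq0$, the set $X_S$ is nonempty, and $X_S\cap X_j\ne X_S$ for each $j\notin S$. By independence, some $s\in X_S$ lies in no $X_j$ with $j\notin S$. Thus $s\in X_j$ exactly when $j\in S$. By (2.1),

$$
c_S=\langle\lambda(d)\varepsilon_s,\varepsilon_s\rangle=\langle\lambda(x)\varepsilon_s,\varepsilon_s\rangle ,
$$

so $|c_S|\le\|\lambda(x)\|$. ∎

**Proposition 3.** *If $\mathcal J$ is independent and (5) holds, then $\lambda$ is injective.*

*Proof.* Regard $A$ as a unital C\*-subalgebra of some $B(H)$. Each defining relation of $A$ equates two monomials or sets a monomial equal to zero. So the operators $v_p\otimes V_p$ and $e_X\otimes E_X$ satisfy the relations, and they define a representation $\delta$ of $A$ on $H\otimes\ell^2(P)$.

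For a unit vector $\xi\in\ell^2(P)$, let $J_\xi:H\to H\otimes\ell^2(P)$ be the isometry $\eta\mapsto\eta\otimes\xi$. Put $\Phi_\xi(x)=J_\xi^*\delta(x)J_\xi$. This is a linear contraction, and

$$
\Phi_\xi(w)=\langle\lambda(w)\xi,\xi\rangle\,w\quad\text{for every word } w. \tag{2.2}
$$

We use this formula twice.

*First take $\xi=\varepsilon_t$.* For $x=d+r$ as in Lemma 2, equations (2.1) and (2.2) give $\Phi_{\varepsilon_t}(r)=0$. Hence

$$
\|\Phi_{\varepsilon_t}(x)\|\le\|d\|\le\|\lambda(x)\|.
$$

By density, $\|\Phi_{\varepsilon_t}(x)\|\le\|\lambda(x)\|$ for all $x\in A$. If $\lambda(x)=0$, it follows that

$$
\|\delta(x)J_{\varepsilon_t}\|^2=\|\Phi_{\varepsilon_t}(x^*x)\|=0\quad\text{for all } t\in P,
$$

and so $\delta(x)=0$.

*Now take $\xi=\xi_i$ from (5).* By (2.2), $\Phi_{\xi_i}(w)\to w$ for every word $w$. The $\Phi_{\xi_i}$ are contractions, so $\Phi_{\xi_i}(x)\to x$ for every $x\in A$. Therefore $\delta(x)=0$ implies $x=0$. ∎

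## 3. Proof of part (a)

The implication (6)⇒(7) is immediate. We prove the single cycle

$$
(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)\Rightarrow(7)\Rightarrow(1).
$$

These steps are classical. The first two are the arguments of Day [Da] and Namioka [Na], and the others are as for groups.

For a probability vector $\nu$, define $p\nu$ by $(p\nu)(pt)=\nu(t)$ and $p\nu=0$ off $pP$. Then

$$
\|p\nu-\nu\|_1=\|\nu-\nu(p\,\cdot)\|_1+\sum_{t\notin pP}\nu(t).
$$

The last sum equals $\sum_t(\nu(t)-\nu(pt))$, so it is at most $\|\nu-\nu(p\,\cdot)\|_1$. Thus (2) is equivalent to:

> (2′) For every finite $C\subseteq P$ and $\epsilon>0$, some probability vector $\nu$ satisfies $\sum_{p\in C}\|p\nu-\nu\|_1<\epsilon$.

**(1)⇒(2′).** Suppose that (2′) fails for $C$. Then the convex set of tuples $(p\nu-\nu)_{p\in C}$ has positive distance from $0$ in $\bigoplus_{p\in C}\ell^1(P,\mathbb R)$. By Hahn–Banach, there are bounded real functions $f_p$ with $\sum_{p\in C}\langle p\nu-\nu,f_p\rangle\ge1$ for all probability vectors $\nu$. Taking point masses gives

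$$
\sum_{p\in C}\big(f_p(pt)-f_p(t)\big)\ge1\quad\text{for all } t\in P.
$$

Applying an invariant mean gives $0\ge1$, a contradiction.

**(2′)⇒(3).** Take $\nu$ as in (2′). For $a>0$ the set $F_a=\{\nu>a\}$ is finite, and $\{p\nu>a\}=pF_a$. So

$$
\int_0^\infty\sum_{p\in C}|pF_a\triangle F_a|\,da=\sum_{p\in C}\|p\nu-\nu\|_1<\epsilon=\int_0^\infty\epsilon|F_a|\,da.
$$

Hence $\sum_{p\in C}|pF_a\triangle F_a|<\epsilon|F_a|$ for some $a$. This $F_a$ is necessarily nonempty.

**(3)⇒(4).** The unit vector $\xi=|F|^{-1/2}1_F$ satisfies $\|V_p\xi-\xi\|^2=|pF\triangle F|/|F|$.

**(4)⇒(5).** By norm approximation, we may take the $\xi_i$ finitely supported. The contractions $T$ with $\|T\xi_i-\xi_i\|\to0$ are closed under products. They include each $V_p$, and also each $V_p^*$, because $V_p^*\xi_i-\xi_i=V_p^*(\xi_i-V_p\xi_i)$.

**(5)⇒(7).** The products in (5) form a semigroup whose span is dense in $C_r^*(P)$. So the vector states of the $\xi_i$ converge pointwise to a state that equals $1$ on this semigroup. By linearity and continuity, this state is multiplicative.

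**(7)⇒(1).** Extend the character to a state $\psi$ on $B(\ell^2(P))$. We use only the fact that $z=\psi(V_p)$ has modulus $1$ for each $p$. It gives $\psi((V_p-z)^*(V_p-z))=0$. By Cauchy–Schwarz,

$$
\psi(V_p^*TV_p)=\bar zz\,\psi(T)=\psi(T)\quad\text{for all } T\in B(\ell^2(P)).
$$

For a multiplication operator $f\in\ell^\infty(P)$ we have $V_p^*fV_p=f(p\,\cdot)$. So $\psi$ restricts to a left invariant mean. ∎

## 4. Proof of part (b)

The following construction is a measure-theoretic variant of Rees's proof of Ore's theorem [Re].

**Lemma 4.** *A cancellative left amenable monoid $P$ embeds in a group.*

*Proof.* View an invariant mean $\mu$ as a finitely additive probability measure on all subsets of $P$. The maps $f:P\to P$ with $\mu(f^{-1}Y)=\mu(Y)$ for all $Y\subseteq P$ form a monoid under composition. Preimages of null sets under these maps are null, so equality outside a null set is a congruence. Let $M$ be the quotient monoid.

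The translations $L_p(t)=pt$ preserve $\mu$, so they define a homomorphism $P\to M$. It is injective, since by right cancellation $L_p$ and $L_q$ agree nowhere when $p\ne q$.

Given $p$, use left cancellation to choose $f:P\to P$ with $f\circ L_p=\mathrm{id}$. Then $\mu(f^{-1}Y)=\mu(L_p^{-1}f^{-1}Y)=\mu(Y)$, so $f$ preserves $\mu$. Also $L_p\circ f$ is the identity on $pP$, and $\mu(pP)=\mu(L_p^{-1}(pP))=1$. Thus $L_p$ is invertible in $M$, and $P$ embeds in the group of units of $M$. ∎

Now let $P$ be cancellative and satisfy the equivalent conditions of (a). By Lemma 4, it embeds in a group. Fix any such embedding, and suppose that $\mathcal J$ is independent. By Lemma 1 and Proposition 3, $\lambda$ is an isomorphism. Composing $\lambda$ with the character from (7) gives a nonzero character of $C_s^*(P)$. This proves (6) and completes the proof of the theorem. ∎

## 5. Two further consequences of the estimate

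Neither result in this section is needed above. In both, $P$ is a submonoid of a group $G$, $\mathcal J$ is independent, and $A=C_s^*(P)$.

The first is the auxiliary theorem of [Li1, §4.2], where convergence to $1$ is assumed on all nonzero words.

**Corollary 5.** *Let $(\varphi_i)$ be a net of states on $A$ with $\varphi_i(v_p)\to1$ for all $p$. Suppose that each $\varphi_i$ vanishes on all words whose degree lies outside some finite set $F_i\subseteq G$. Then $P$ is left amenable and $\lambda$ is an isomorphism.*

*Proof.* Let $x=\sum_gx_g$ be a finite sum, where $x_g$ is a linear combination of words of degree $g$. Lemma 2, applied to $x^*x$, gives

$$
\|x_g\|^2\le\Big\|\sum_hx_h^*x_h\Big\|\le\|\lambda(x)\|^2.
$$

Hence $|\varphi_i(x)|\le|F_i|\,\|\lambda(x)\|$, and by density this holds for all $x\in A$. So each $\varphi_i$ descends to a state on $C_r^*(P)$, which we extend to a state on $B(\ell^2(P))$.

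A weak\* cluster point $\psi$ of the extensions has $\psi(V_p)=1$ for all $p$. By the proof of (7)⇒(1), $P$ is left amenable, and the theorem applies. ∎

The second is the nuclearity statement found in [No] and [Li2].

**Corollary 6.** *If $P$ is left amenable, then $A\cong C_r^*(P)$ is nuclear.*

*Proof.* Let $B$ be a unital C\*-algebra, and let $\Lambda:A\otimes_{\max}B\to C_r^*(P)\otimes_{\min}B$ be the canonical map. We repeat Section 2 with coefficients in $B$.

In Lemma 2, the elements $c_S\in B$ commute with the projections $Q_S$, so $\|d\|\le\max\{\|c_S\|:Q_S\ne0\}$. As before, each such $c_S$ is a diagonal entry of the $B$-valued matrix $\Lambda(x)$. Thus $\|d\|\le\|\Lambda(x)\|$.

In Proposition 3, take $A\otimes_{\max}B\subseteq B(H)$, and extend $\delta$ to this algebra by $\delta(b)=b\otimes1$ for $b\in B$. This is possible because these operators commute with $\delta(A)$. Formula (2.2) becomes $\Phi_\xi(wb)=\langle\lambda(w)\xi,\xi\rangle\,wb$. The same two choices of $\xi$ give $\ker\Lambda\subseteq\ker\delta=0$.

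Since $\Lambda$ factors through $A\otimes_{\min}B$, the maximal and minimal tensor norms agree. ∎
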